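\documentclass[prl,twocolumn,floatfix,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\ey}{\hat{\mathbf{y}}}

\begin{document}

\title{Doppler-Free Geometric Ramsey Interferometry with Coincident Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atom interferometers measure the photon recoil by giving two wave packets different velocities. In the geometric Ramsey interferometer based on a tripod scheme, this washes out the fringes within tens of microseconds. We show that no dark-state sequence with three fixed beams can remove the Doppler dephasing and keep the recoil signal. We then construct, theoretically, a seven-beam sequence that does both. It prepares two dark states that have no vector potential and whose gauge-invariant scalar potentials differ by one recoil energy. The two arms share a single wave packet while the phase builds up. In the adiabatic limit the contrast is unity at any temperature and for any interrogation time, in free fall or in a state-independent trap. We bound the corrections due to finite laser power and spontaneous emission, and solve the free-flight case exactly. For the strontium parameters of the original experiment, the predicted coherence time is tens of milliseconds.
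\end{abstract}

\maketitle

A Ramsey sequence converts an energy difference into a population. When that difference is kinetic, the fringes give the photon recoil frequency, as in Ramsey-Bord\'e \cite{Borde,Parker,Morel}, contrast \cite{Gupta}, and adiabatic-transfer \cite{Weitz,Jaffe} interferometers. Madasu \textit{et al.} realized a geometric version with the two dark states of a tripod scheme and traced its phase to a geometric scalar term \cite{Madasu}. Thermal motion damped their fringes in $23(4)\,\mu$s at $50\,$nK. An SU(3) Hahn echo has since extended the coherence of the same system to $1\,$ms \cite{Mitra}, but it equalizes the kinetic phases of the arms and so cancels the recoil signal. In all these devices each arm has a definite momentum between pulses. The recoil phase therefore grows only while the arms move relative to each other.

Here we construct a geometric Ramsey interferometer in which the recoil phase grows while the arms coincide. The signal comes from the gauge-invariant (Born-Huang) part of the scalar term \cite{Dum,Visser,Cheneau}. This potential has been detected through its spatial modulation in optical lattices \cite{Dutta,Wang}, and a measurement in tight magnetic traps has been proposed \cite{Gurkan}. In our case it is uniform and exerts no force. Several ingredients are known. One arm is the dark state of velocity-selective coherent population trapping \cite{Aspect}, which can be converted adiabatically into a single wave packet \cite{Kulin}. Our beam splitters use the selective tripod transfers of Ref.~\cite{Kis}. Continuous dressing has been used against motional dephasing \cite{Keating,Finkelstein}, and the Doppler shift of a dressed state has been related to its Berry connection \cite{GeoDoppler}. What is new, to our knowledge, is a recoil interferometer with coincident arms, a sequence that opens and closes it exactly for every velocity, and the accompanying bounds.

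We consider atoms of mass $m$ with three ground states $\ket{a}$, $a=1,2,3$, coupled to an excited state $\ket{e}$ of linewidth $\Gamma$. At a given time each leg is driven by at most one plane wave, with Rabi frequency $\Omega_a$ and wave vector $\vb k_a$ of length $k$. Between spontaneous emissions the Hamiltonian is
\begin{align}
H={}&H_0-\hbar(\Delta+i\Gamma/2)\ket{e}\bra{e}\nonumber\\
&+\frac{\hbar}{2}\sum_a\left(\Omega_a e^{i\vb k_a\cdot\vb r}\ket{e}\bra{a}+\mathrm{H.c.}\right),
\label{H}
\end{align}
where $H_0=\vb p^2/2m+V(\vb r,t)$ is state independent. We write $\vb v=\vb p/m$, $v_r=\hbar k/m$, and $E_r=\hbar\omega_r=\hbar^2k^2/2m$. For $^{87}$Sr the states $\ket{1},\ket{2},\ket{3}$ are $m_F=5/2,7/2,9/2$. With the bias field along $y$, the circularly polarized legs 1 and 3 can be driven along $\pm\ey$, and the $\pi$-polarized leg 2 along any direction of the $xz$ plane. Reference~\cite{Madasu} uses $\vb k_3=-\vb k_1=k\ey$ and $\vb k_2=k\hat{\vb x}$.

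With fixed beam directions, pulse shaping cannot separate recoil from the Doppler effect. Let $V=-m\vb g\cdot\vb r$. An atom starting in $\ket{3}$ with velocity $\vb v$ stays in the momentum family $\ket{e,m\vb v'}$, $\ket{a,m\vb v'-\hbar\vb k_a}$, where $\vb v'=\vb v+v_r\ey+\vb g t$. The ground-state kinetic energies are
\begin{equation}
\tfrac12 m\vb v'^2-\hbar\vb k_a\cdot\vb v'+E_r .
\end{equation}
As long as the atom remains dark, the first and last terms give only a global phase. For any amplitudes, phases, and frequencies of the beams, every output population is thus a function of $\vb v+v_r\ey$, with no other dependence on $m$. A signal that is independent of velocity is then independent of recoil.

This also limits the sensitivity. For a Gaussian velocity distribution of rms width $\sigma_v$ per axis, $v_r$ acts only as a shift of the mean. The Fisher information on such a shift is $1/\sigma_v^2$ per atom, and mapping velocities to populations cannot increase it. Since $\omega_r=kv_r/2$, an unbiased estimate from the populations of $N$ independent atoms obeys
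\begin{equation}
\delta\omega_r\ge\frac{k\sigma_v}{2\sqrt N},
\label{limit}
\end{equation}
however long the sequence lasts.

Our sequence avoids this limit by switching beam directions. It consists of a beam splitter, a hold of duration $T$, and the same beam splitter played backward. During the hold, leg 2 is off, and legs 1 and 3 counterpropagate with equal Rabi frequencies. The two arms, labeled $X$ and $R$, occupy the dark states
\begin{equation}
\ket{D_X}=\frac{e^{-iky}\ket{3}+e^{iky}\ket{1}}{\sqrt2},\qquad \ket{D_R}=\ket{2}.
\label{hold}
\end{equation}
In the bare-state picture, arm $R$ has momentum $\vb p$, while the light locks arm $X$ in an equal superposition of $\vb p\pm\hbar k\ey$. The mean velocities are equal, yet the mean kinetic energies differ by $E_r$ for every $\vb p$.

The dressed-state picture extends this observation to any potential. We call adiabatic limit the projection of Eq.~(\ref{H}) on the dark subspace, which is valid for large $\Omega=(\sum_a|\Omega_a|^2)^{1/2}$. It gives \cite{Ruseckas,Madasu}
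\begin{equation}
H_D=H_0-\frac{\vb A\cdot\vb p}{m}+Q+w
\label{HD}
\end{equation}
for uniform $\vb A$, where $\vb A_{\mu\nu}=i\hbar\langle D_\mu|\nabla D_\nu\rangle$, $Q_{\mu\nu}=\hbar^2\langle\nabla D_\mu|\nabla D_\nu\rangle/2m$, and $w_{\mu\nu}=-i\hbar\langle D_\mu|\partial_tD_\nu\rangle$. For the states (\ref{hold}),
\begin{equation}
\vb A=0,\qquad w=0,\qquad Q=\begin{pmatrix}E_r&0\\0&0\end{pmatrix}.
\label{Q}
\end{equation}
The evolution factorizes into a motion common to both arms and an internal precession at $\omega_r$.

\begin{table}[b]
\caption{The beam splitter. Wave vectors are in units of $k$. The angle $\theta$ runs from $0$ to $\pi/2$ in steps 1--5, and from $0$ to $\pi/4$ in steps 6 and 7. Step 6 leaves arm $X$ in $\ket{3}$.}
\label{steps}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
Step&Arm&$\alpha$&$\beta$&$\vb k_\alpha$&$\vb k_\beta$&$\vb q$&$\vb q'$\\ \hline
1&$X$&$-$&$2$&$\ey$&$\vb n_0$&$-\ey$&$-\vb n_0$\\
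2&$X$&$2$&$-$&$\vb n_0$&$\ey$&$-\vb n_0$&$-\ey$\\
3&$R$&$+$&$2$&$\ey$&$\vb n_1$&$-\ey$&$-\vb n_1$\\
4&$R$&$2$&$+$&$\vb n_2$&$\ey$&$-\vb n_1$&$\vb n_3-\ey$\\
5&$R$&$+$&$2$&$\ey$&$\vb n_3$&$\vb n_3-\ey$&$0$\\
6&$X$&$-$&$+$&$\ey$&$\ey$&$-\ey$&$-\ey$\\
7&$X$&$3$&$1$&$\ey$&$-\ey$&$-\ey$&$\ey$
\end{tabular}
\end{ruledtabular}
\end{table}

The difficulty is to load the states (\ref{hold}) with identical envelopes. Reaching $\ket{2}$ takes an odd number of $\pi$ photons, whose momenta must cancel. The displacements acquired on the way must cancel too. We use four directions for leg 2,
\begin{equation}
\vb n_0=\hat{\vb x},\qquad \vb n_2=\hat{\vb z},\qquad \vb n_{1,3}=\tfrac12(\hat{\vb z}\pm\sqrt3\,\hat{\vb x}).
\end{equation}
The relation $\vb n_1+\vb n_3=\vb n_2$ will cancel the momenta, and $\vb n_1-\vb n_3=\sqrt3\,\vb n_0$ the displacements. With both directions for leg 1 and one for leg 3, there are seven beams.

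We write the input as $\psi(\vb r)e^{-iky}\ket{3}$, with an arbitrary envelope $\psi$, and define $\ket{\pm}=(\ket{3}\pm\ket{1})/\sqrt2$. The arms $X$ and $R$ start as the $\ket{-}$ and $\ket{+}$ components. When legs 1 and 3 copropagate, their relative amplitude selects which combination of $\ket{\pm}$ is coupled. In each step, two orthogonal ground states $\ket{\alpha}$ and $\ket{\beta}$ are driven with amplitudes $-\Omega\sin\theta$ and $\Omega\cos\theta$, at constant $\Omega$. One arm follows the dark state
\begin{equation}
\ket{D}=\cos\theta\,e^{i\vb q\cdot\vb r}\ket{\alpha}+\sin\theta\,e^{i\vb q'\cdot\vb r}\ket{\beta},
\label{D}
\end{equation}
with $\vb q'=\vb q+\vb k_\alpha-\vb k_\beta$. The other arm waits in the third, uncoupled state. The seven steps of Table~\ref{steps} end in Eq.~(\ref{hold}). Directions are switched only on legs whose ground state is empty, so both dark states vary continuously.

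The ramp shapes $\theta(t)$ enter only through effective transfer times. If step $j$ starts at $s_j$, we set $t_j=s_j+\int\cos^2\theta\,dt$ for $j\le5$ and $t_7=s_7+\int\cos2\theta\,dt$, integrating over that step. Pauses between the steps are chosen so that
\begin{gather}
t_4-t_3=t_5-t_4=\tau_0,\nonumber\\
t_2-t_1=\sqrt3\,\tau_0,\qquad t_7-t_5=(\sqrt3-1)\,\tau_0 .
\label{timing}
\end{gather}
For steps of duration $\tau$, this is always possible with $\tau_0=5\tau$. Under these conditions the net relative displacement of the arms is zero \cite{SM}.

We can now state the main result. Let the atoms feel the same uniform acceleration $\vb g$ during both beam splitters, and any potential $V(\vb r,t)$ during the hold. Let a control phase $\phi$ be imprinted on arm $R$ through the beam $\vb n_3$ of the first splitter. In the adiabatic limit, the output populations are \cite{SM}
\begin{equation}
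P_3=1-P_1=\cos^2\frac{\Theta}{2},\qquad \Theta=\omega_r(T+T_0)+\phi .
\label{fringe}
\end{equation}
Here $T_0=2(t_f-t_5-\tau_0)$, and $t_f$ is the end of step 7. Equation~(\ref{fringe}) holds for every motional state and is independent of $\vb g$ and $V$. No term of Eq.~(\ref{HD}) has been dropped, so the pulses need not be short compared with the Doppler dephasing time. The projection-noise uncertainty at mid-fringe is $1/(\sqrt N\,|T+T_0|)$, which falls below Eq.~(\ref{limit}) by a factor that grows linearly with $T$.

The origin of the phase differs from that in Ref.~\cite{Madasu}. The scalar term splits as $Q=\vb A^2/2m+\Phi$, where only the Born-Huang potential $\Phi$ is gauge covariant \cite{Ruseckas}. During the free evolution of Ref.~\cite{Madasu}, the dark states reduce to bare states and $\Phi=0$. The whole signal comes from $\vb A^2/2m$ and is accompanied by the Doppler term. In Eq.~(\ref{Q}) the whole signal comes from $\Phi$. This hold is also optimal. With one plane wave per leg, whenever $\vb A$ is proportional to the identity, the splitting of $Q$ is at most $E_r$ \cite{SM}.

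Finally, we go beyond the adiabatic limit and include spontaneous emission. We choose $\Delta=-\omega_r$. Let $u(t)=kv_y(t)$ be the Doppler shift during the hold, taken as a Heisenberg operator under $H_0$, and let $\eta=\dot u-\Gamma u/2$. For smooth ramps and a smooth potential, the complete sequence satisfies \cite{SM}
\begin{equation}
\left|P_3-\cos^2\frac{\Theta}{2}\right|\le\frac{K}{\Omega^2}+\frac{4\sqrt2}{\Omega^2}\int_0^T\!\big(\|u\eta\|+\|\dot\eta\|\big)dt .
\label{bound}
\end{equation}
Here $\|O\|=\langle O^\dagger O\rangle^{1/2}$ is evaluated in the envelope. The constant $K$ describes the beam splitters and is independent of $\Omega$. It depends on the hold only through the velocity distribution at its end. For a stationary gas, the usable hold time therefore grows at least as $\Omega^2$.

In free flight the hold can be solved at any $\Omega$ \cite{SM}. With adiabatic beam splitters,
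\begin{equation}
P_3=\bar P+\tfrac12\,C(T)\cos\Theta,
\label{exact}
\end{equation}
where $\bar P$ is independent of $\phi$ and $C$ is real. Motion and spontaneous emission during the hold thus reduce the contrast but do not shift the fringe, to any order in $u/\Omega$. For a thermal envelope at rest along $y$, and $k\sigma_v,\Gamma\ll\Omega$,
\begin{equation}
C(T)\simeq\frac{1}{\sqrt{1+T/T_c}},\qquad T_c=\frac{\Omega^2}{4\Gamma k^2\sigma_v^2}.
\label{contrast}
\end{equation}
The Gaussian decay on the time scale $1/k\sigma_v$ is replaced by a slow algebraic one.

For the parameters of Ref.~\cite{Madasu}, $\Gamma=2\pi\times7.5\,$kHz and $k\sigma_v=2.0\times10^4\,$s$^{-1}$. Two beams of $2\pi\times260\,$kHz give $\Omega\simeq2\pi\times370\,$kHz and $T_c\simeq70\,$ms. Scattering on the neighboring Zeeman levels, which lie outside Eq.~(\ref{H}), adds a decay time of about $45\,$ms at $67\,$G \cite{SM}. We then estimate $C\simeq0.4$ at $T=30\,$ms. This time is about a thousand times the damping time of Ref.~\cite{Madasu} and thirty times the echo decay time of Ref.~\cite{Mitra}. The projection noise $1/(\sqrt N\,CT)$ is about a hundred times below the fixed-beam limit (\ref{limit}).

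These numbers are predictions and leave out technical noise. Keeping the light on has a cost. The relative phases of the beams must be stable, and in free flight the two hold beams must be balanced to about $10^{-3}$. The neighboring Zeeman levels also produce a differential light shift of about $1.5\,$kHz, against $\omega_r/2\pi=4.8\,$kHz. Unlike $\Phi$, this shift is proportional to the intensity and changes sign under $m_F\to-m_F$, which allows it to be separated \cite{SM}. We do not claim an accuracy comparable to that of Refs.~\cite{Parker,Morel}.

In conclusion, recoil and Doppler shifts cannot be separated in a dark-state tripod interferometer with fixed beams, but they separate exactly once the beam directions are switched. The resulting interferometer measures the gauge-invariant geometric scalar potential with coincident arms. Its contrast is unity at any temperature in the adiabatic limit, with corrections of order $\Omega^{-2}$.

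Equation~(\ref{Q}) does not depend on the form of $H_0$. The hold is therefore also insensitive, in the adiabatic limit, to gravity gradients and to state-independent interactions. This suggests recoil measurements on trapped and dense gases. The same comparison with an undressed reference state could be used to measure the Born-Huang potential of other dressed states.

\section{Supplemental Material}

\subsection{Phase accumulated in the beam splitters}

In every step, the internal state of the waiting arm is fixed and orthogonal to $\ket{\alpha}$ and $\ket{\beta}$. Hence $\vb A$, $Q$, and $w$ have no elements between the arms. The coefficients in Eq.~(\ref{D}) are real, so the diagonal elements of $w$ vanish too. Arm $\mu$ evolves under
\begin{equation}
H_\mu=H_0+\hbar\,\overline{\vb q}_\mu(t)\cdot\vb v+E_r\,\overline{q^2_\mu}(t)/k^2 ,
\end{equation}
where the bar averages over $\vb q$ and $\vb q'$ with weights $\cos^2\theta$ and $\sin^2\theta$. In the interaction picture of $H_0$, the velocity within a splitter is $\vb v_0+\vb g t$, with a constant operator $\vb v_0$. These operators commute at different times, so time ordering plays no role. The propagators of the two arms differ by $e^{-i\Lambda}$, with
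\begin{equation}
\Lambda=\int\!dt\left[(\overline{\vb q}_X-\overline{\vb q}_R)\cdot(\vb v_0+\vb g t)+\omega_r\frac{\overline{q_X^2}-\overline{q_R^2}}{k^2}\right].
\end{equation}

By the definition of the $t_j$, the time integrals of $\overline{\vb q}$ and $\overline{q^2}$ equal those of sudden transfers at $t_j$. In step 7, $\overline{\vb q}_X=-k\ey\cos2\theta$ counts as a jump from $-k\ey$ to $0$ at $t_7$. Table~\ref{steps} gives
\begin{align}
\frac1k\int(\overline{\vb q}_X-\overline{\vb q}_R)\,dt={}&(t_2-t_1)(\ey-\vb n_0)\nonumber\\
&+(t_4-t_3)(\vb n_1-\ey)\nonumber\\
&-(t_5-t_4)\vb n_3-(t_7-t_5)\ey .
\end{align}
With Eq.~(\ref{timing}) the $\ey$ terms cancel, and the remainder is $\tau_0(\vb n_1-\vb n_3-\sqrt3\,\vb n_0)=0$. The operator $\vb v_0$ drops out, and $\Lambda$ is a number. Each splitter therefore acts on both envelopes with the same motional unitary, up to a phase. By Eq.~(\ref{Q}), so does the hold.

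We now add the phases, measuring $t$ from the middle of the hold. The function $\overline{\vb q}_X-\overline{\vb q}_R$ is even in $t$, so the terms in $\vb g t$ cancel between the splitters. For arm $X$, $\overline{q^2}/k^2=1$ throughout. For arm $R$ it counts as $1$ before $t_4$, as $2$ between $t_4$ and $t_5$, and as $0$ afterward. Each splitter thus contributes $\omega_r(t_f-t_5-\tau_0)$, and the hold contributes $\omega_rT$. A constant factor $e^{-i\phi}$ on $\Omega_2$ in step 5 of the first splitter multiplies arm $R$ by $e^{i\phi}$. The output is
\begin{equation}
\psi_f(\vb r)\,e^{-iky}\,\frac{e^{-i\Theta}\ket{-}+\ket{+}}{\sqrt2},
\end{equation}
with a normalized envelope $\psi_f$. This gives Eq.~(\ref{fringe}) for any $\psi$, and hence for any mixture.

\subsection{Largest Doppler-free splitting}

Consider a hold with constant amplitudes, not all zero, and one plane wave per driven leg. Suppose that $\vb A$ is proportional to the identity in some dark-state basis, which may depend on position. The curvature $F_{ij}=\partial_iA_j-\partial_jA_i-i[A_i,A_j]/\hbar$ is then proportional to the identity. Being covariant, it is so in every basis.

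Assume first that all three legs are driven, with distinct wave vectors. Absorb the laser phases in the states $\ket{a}$. Define the real unit vector $b_a=|\Omega_a|/\Omega$, the projector $\Pi=1-bb^T$, and $\mathcal K_i=\mathrm{diag}(k_{1i},k_{2i},k_{3i})$. The dark states can be chosen as $\sum_ac_ae^{-i\vb k_a\cdot\vb r}\ket{a}$ with constant $c\perp b$. Then $A_i=\hbar\Pi\mathcal K_i\Pi$ is uniform, and
\begin{equation}
[A_i,A_j]=\hbar^2(f_jf_i^T-f_if_j^T),\qquad f_i=\Pi\mathcal K_ib .
\end{equation}
Three distinct points on a sphere are not collinear, so $1,\mathcal K_x,\mathcal K_y,\mathcal K_z$ span all real diagonal matrices. As $b$ has no zero entry and $\Pi b=0$, the $f_i$ span the plane orthogonal to $b$. Some $F_{ij}$ is therefore nonzero and traceless, which is a contradiction.

The driven legs thus carry at most two distinct wave vectors. Grouping the legs by wave vector gives one uncoupled ground state, for which $\Phi=0$, and one dark state of the form (\ref{D}), for which
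\begin{equation}
\Phi=\frac{\hbar^2}{2m}\left(\overline{q^2}-\overline{\vb q}^{\,2}\right)=\frac{\hbar^2|\vb k_\alpha-\vb k_\beta|^2}{8m}\sin^22\theta\le E_r .
\end{equation}
There is no off-diagonal element. In a basis where $\vb A$ is proportional to the identity, $Q$ and $\Phi$ have the same splitting. It reaches $E_r$ only for $\vb k_\alpha=-\vb k_\beta$ and balanced couplings.

\subsection{Error bound at finite Rabi frequency}

We take ramps with a bounded third derivative and with $\dot\theta=\ddot\theta=0$ at both ends. The potential is smooth in space and time, and the motional state is such that the norms below are finite. Mixed states are treated by purification.

Let $\ket{B}=\sum_a\Omega_a^*e^{-i\vb k_a\cdot\vb r}\ket{a}/\Omega$. In the moving basis formed by the dark doublet, $\ket{B}$, and $\ket{e}$, the no-emission state obeys $i\dot\Psi=\mathcal H\Psi$, where
\begin{equation}
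\mathcal H=\begin{pmatrix}h&\kappa^\dagger&0\\ \kappa&h_B&\Omega/2\\ 0&\Omega/2&h_e-i\Gamma/2\end{pmatrix}.
\label{block}
\end{equation}
The blocks $h=H_D/\hbar$, $h_B$, and $h_e$ are Hermitian and independent of $\Omega$, and $\|\Psi\|\le1$. The coupling $\kappa$ acts only on the arm described by Eq.~(\ref{D}):
\begin{gather}
\kappa=e^{i(\vb q+\vb k_\alpha)\cdot\vb r}\left(-i\dot\theta+\tfrac12\,\delta\sin2\theta\right),\label{kappa}\\
\delta=(\vb q'-\vb q)\cdot\vb v+\hbar(q'^2-q^2)/2m .\nonumber
\end{gather}

Given a normalized adiabatic solution, $i\dot\chi_D=h\chi_D$, we define a test vector $\chi=(\chi_D,\chi_B,\chi_e)$ by
\begin{equation}
\chi_e=-\frac{2\kappa\chi_D}{\Omega},\quad \chi_B=\frac{2}{\Omega}\left(i\partial_t-h_e-\frac{i\Gamma}{2}\right)\chi_e .
\end{equation}
Substitution gives the residual
\begin{equation}
\varrho\equiv(i\partial_t-\mathcal H^\dagger)\chi=\left(-\kappa^\dagger\chi_B,\ (i\partial_t-h_B)\chi_B,\ 0\right),
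\end{equation}
which is exactly proportional to $\Omega^{-2}$. Between steps, and at both ends of the sequence, $\delta\sin2\theta=0$, so $\kappa=\dot\kappa=0$. There $\chi$ is purely dark, and it is continuous across every beam switch. At the edges of the hold no beam is switched, and $\kappa$ and $\dot\kappa$ are continuous. We may therefore integrate
\begin{equation}
\left|\frac{d}{dt}\langle\chi|\Psi\rangle\right|=|\langle\varrho|\Psi\rangle|\le\|\varrho\|
\end{equation}
over the whole sequence.

For $j=1,3$, choose the adiabatic solution that ends in $\psi_fe^{-iky}\ket{j}$, and let $\epsilon=\max_j\int\|\varrho\|dt$. The initial value of $\langle\chi|\Psi\rangle$ is the adiabatic output amplitude $c_j$. Its final value is the true no-emission amplitude $a_j$ in that mode. Thus $|a_j-c_j|\le\epsilon$. Other modes and emission events can only add population, so
\begin{equation}
P_j\ge|a_j|^2\ge|c_j|^2-2\epsilon .
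\end{equation}
Since $P_1+P_3\le1=|c_1|^2+|c_3|^2$, it follows that $\big|P_3-|c_3|^2\big|\le2\epsilon$.

During the splitters, $V$ enters $\varrho$ only through its commutators with $\vb v$, which are constants. Each component of $\Omega^2\varrho$ is then a plane wave times a polynomial in $\vb v$ of degree at most three, acting on $\chi_D$. We define $K=2\Omega^2\max_j\int\|\varrho\|dt$, integrated over both splitters. It is fixed by the ramps, by $\Gamma$, $k$, $\omega_r$, and $\vb g$, and by the velocity moments up to sixth order.

During the hold, $\kappa=kv_y$. For $\Delta=-\omega_r$, the diagonal block of arm $X$, $h_B$, and $h_e$ all equal $H_0/\hbar+\omega_r$. In the interaction picture of this operator, the $X$ component $\chi_X$ is constant, and $\chi_B=-4i\eta\chi_X/\Omega^2$. Therefore
\begin{equation}
\|\varrho\|\le\frac{4}{\Omega^2}\big(\|u\eta\chi_X\|+\|\dot\eta\chi_X\|\big).
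\end{equation}
For either output port, $\chi_X$ is the common envelope divided by $\sqrt2$, up to a phase. This proves Eq.~(\ref{bound}).

\subsection{Exact solution of the hold in free flight}

Under a uniform force, $u(t)$ is a real number for each initial momentum. In the same interaction picture, write the amplitudes on $\ket{D_X}$, $\ket{B}$, and $\ket{e}$ as $x_D$, $-ix_B$, and $x_e$, starting from $(1,0,0)$. Equation~(\ref{block}) becomes
\begin{gather}
\dot x_D=-ux_B,\qquad \dot x_B=ux_D+\tfrac12\Omega x_e,\nonumber\\
\dot x_e=-\tfrac12\Omega x_B-\tfrac12\Gamma x_e .
\label{real}
\end{gather}
All coefficients are real, so $x_D(T)$ is real, even if $u$ and $\Omega$ vary in time.

Arm $R$ is uncoupled during the hold. A first emission removes its amplitude, so everything that follows is independent of $\phi$. The amplitudes $x_B$ and $x_e$ left at the end of the hold do not interfere with arm $R$ either. Indeed, the no-emission propagator of an adiabatic splitter is a contraction that maps the dark subspace isometrically onto the two output ports. It therefore maps the orthogonal complement to states orthogonal to those ports, and only that complement can emit. The $\phi$ dependence of $P_3$ is thus contained in $|1+x_De^{-i\Theta}|^2/4$. Averaging over momenta gives Eq.~(\ref{exact}) with $C=\langle x_D(T)\rangle$.

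For constant $u$, the exponents of Eq.~(\ref{real}) solve
\begin{equation}
\lambda^3+\tfrac12\Gamma\lambda^2+\left(\tfrac14\Omega^2+u^2\right)\lambda+\tfrac12\Gamma u^2=0 .
\end{equation}
For $|u|,\Gamma\ll\Omega$, the slow root is $\lambda\simeq-2\Gamma u^2/\Omega^2$, with weight $1+O(u^2/\Omega^2)$. This is the known motional loss of the trapping state \cite{Aspect}. The Gaussian average of $e^{\lambda T}$ is Eq.~(\ref{contrast}). A detuning error $\Delta'=\Delta+\omega_r$ replaces $\Gamma/2$ by $\Gamma/2-i\Delta'$. It pulls the frequency by $4|\Delta'|u^2/\Omega^2$, or about $3\times10^{-4}|\Delta'|$ for the parameters of the main text.

\subsection{Estimates for strontium}

The numbers below are evaluated from closed-form expressions. We take a thermal envelope at rest in the frame where the beams are on two-photon resonance. In free flight this frame is set by frequency offsets and chirps.

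\textit{Beam splitters.} To leading order, the excited amplitude is $-2\kappa/\Omega$ times that of the driven arm, which holds half of the population. Take $\theta\propto t/\tau-\sin(2\pi t/\tau)/2\pi$. Summing $\Gamma$ times the excited population over the fourteen steps, with Eq.~(\ref{kappa}) and $\sin^22\theta\le1$, gives an emission probability of at most about
\begin{equation}
\frac{\Gamma}{\Omega^2}\left[\frac{33\pi^2}{4\tau}+\left(14k^2\sigma_v^2+5\omega_r^2\right)\tau\right].
\end{equation}
This is $2\%$ for $\tau=50\,\mu$s. Each splitter then lasts about $1\,$ms.

\textit{Trapped hold.} For a thermal gas in a harmonic trap of frequency $\omega_t$, with $s=k\sigma_v$, the integrand of Eq.~(\ref{bound}) is at most about
\begin{equation}
\tfrac{\sqrt3}{2}\Gamma s^2+\omega_ts\left(s+\tfrac12\Gamma+\omega_t\right).
\end{equation}
For $\omega_t=2\pi\times100\,$Hz, the hold term of the bound is $T\times18\,$s$^{-1}$. The trap accounts for $3\%$ of it.

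\textit{Beam imbalance.} If $\xi=\cos2\theta$ is nonzero during the hold, then
\begin{equation}
H_X=e^{i\xi ky}H_0e^{-i\xi ky}+E_r(1-\xi^2).
\end{equation}
In free flight the contrast is multiplied by $e^{-(\xi k\sigma_vT)^2/2}$, which is $0.84$ for $\xi=10^{-3}$ and $T=30\,$ms. In a trap, apart from the phase $\omega_r(1-\xi^2)T$, two initially equal envelopes differ in norm by at most $|\xi|k[y_{\rm rms}(0)+y_{\rm rms}(T)]$. This does not grow with $T$.

\textit{Other Zeeman levels.} Both arms have mean $m_F=7/2$ in the hold, so the linear Zeeman shift cancels. The excited sublevels are spaced by $Z\simeq930\Gamma$ at $67\,$G \cite{Madasu}. The circular transitions between $m_F$ and $m_F+1$ have relative strengths $21$, $16$, and $9$ for $m_F=3/2$, $5/2$, and $7/2$. In units of $\Omega^2/8Z$, the hold beams shift $\ket{2}$ by $16/9-9/16$ and $\ket{1}$ by $7/6$, and leave $\ket{3}$ unshifted. The fringe frequency changes by
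\begin{equation}
-\frac{91}{144}\,\frac{\Omega^2}{8Z}\simeq-2\pi\times1.5\,\mathrm{kHz}.
\end{equation}
In the mirror tripod, $m_F\to-m_F$, the strengths are the same and the detunings are reversed, so this shift changes sign. The relative shift of $\ket{1}$ and $\ket{3}$, and the corresponding shifts during the splitters, must be tracked by the laser frequencies. In units of $\Gamma\Omega^2/8Z^2\simeq17\,$s$^{-1}$, the off-resonant scattering rates are $16/9+9/16$ for arm $R$ and $7/24$ for arm $X$. Half their sum, $22\,$s$^{-1}$, is the additional decay rate used in the main text.

\end{document}
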